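# OPTIMAL IDENTIFICATION OF A QUANTUM GATE FROM FORWARD QUERIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black box applies one of $N$ known unitary gates, or more generally isometries, and we must find out which one. If every pair of candidates can be told apart with $q$ uses of the box, pairwise elimination solves the problem with a number of uses proportional to $qN$. We show that $O(q\sqrt N)$ uses suffice for bounded error, for every family and in every dimension, although the box can be neither inverted nor controlled. This order is optimal. In particular, the worst-case cost of identifying one of $N$ unitaries at mutual diamond distance at least $\varepsilon$ is $\Theta(\sqrt N/\varepsilon)$. The same order holds for the total evolution time needed to identify a Hamiltonian without time reversal. The proof rests on a matrix inequality obtained from an $\ell_1$-penalized ground state problem.

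*Key words and phrases.* Adversary bound, forward queries, lower bound, oracle identification, unitary discrimination.

## 1. Introduction

This paper is concerned with the number of experiments needed to recognize a quantum gate from a given list.

Let $\mathcal F=\{V_1,\dots,V_N\}$, $N\ge2$, be a known family of isometries from $\mathbb C^d$ to $\mathbb C^{d'}$. The case $d=d'$ is that of unitary gates. We have a black box that implements the channel

$$\rho\mapsto V_j\rho V_j^* \tag{1}$$

for an unknown $j\in[N]=\{1,\dots,N\}$. A *procedure* alternates calls to the box with arbitrary operations and measurements that do not depend on $j$. It may use any quantum memory. The inverse of the box and its controlled version are not available.

Let $Q(\mathcal F)$ be the least number of calls with which some procedure outputs $j$ with probability at least $2/3$, for every $j$. Calls are counted in the worst case over runs. The difficulty of the two-point subproblems is measured by

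$$q(\mathcal F):=\max_{j\ne l}Q(\{V_j,V_l\}).$$

Clearly $Q(\mathcal F)\ge q(\mathcal F)$. We ask how large the ratio of the two can be, as a function of $N$ alone.

The two-point problem is well understood; see Acín (2001), D'Ariano, Lo Presti and Paris (2001) and Duan, Feng and Ying (2007) for unitaries, and Aharonov, Massar and Popescu (2002) for Hamiltonians. For $N$ candidates the standard method is to run $N-1$ pairwise tests, each of which removes one candidate [Childs, Preskill and Renes (2000), Acín (2001)]. Chiribella, D'Ariano and Roetteler (2013) pointed out the room for improvement that this method leaves. They obtained bounds for unambiguous discrimination and exact results for families with design structure. Rossi and Chuang (2021) treat families with group structure, and Nuradha and Wilde (2025) give bounds in terms of channel fidelities. As far as we know, for arbitrary families the known upper bound on $Q/q$ has remained linear in $N$, while the search problem gives a lower bound of order $\sqrt N$ [Bennett et al. (1997)].

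For Boolean oracles the order $\sqrt N$ is attained [Ambainis et al. (2004), Kothari (2014)]. These algorithms use two special properties: a Boolean oracle is its own inverse, and two oracles either agree exactly or differ completely at each input. For general gates one could run pairwise tests reversibly inside a quantum search, but this needs the inverse of the box.

Recent results show that the lack of an inverse is a real obstacle. Tang and Wright (2025a) proved that, in high dimension, amplitude amplification and estimation lose their quadratic speedup when only forward calls are allowed. Related lower bounds are due to Wang, Carolan and Childs (2026) and Isogai, Yoshida and Murao (2026). On the positive side, Holman, Ramachandran and Yirka (2025) obtained a quadratic speedup from forward calls for the specific problem of inverting a permutation.

In this paper we close the gap between $\sqrt N$ and $N$. We prove that, with an absolute constant $C$,

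$$Q(\mathcal F)\le C\,q(\mathcal F)\sqrt N \tag{2}$$

for every family of isometries. The bound has no logarithmic factor and does not involve the dimensions. It is sharp for all $q$ and $N$, and for unitaries the matching lower bound holds even if inverse and controlled calls are allowed.

Our procedure uses one probe for each pair of candidates. Indexing test functionals by pairs is a familiar device in estimator selection [Yatracos (1985), Devroye and Lugosi (2001), Goldenshluger (2009)]. Here the probes are run in superposition. Their weights come from the adversary semidefinite program [Lee et al. (2011), Belovs (2015)] in the forward-only form of Belovs and Yolcu (2023), who also showed how to turn a feasible point into an algorithm. Two ingredients are new: a universal bound on the value of this program (Theorem 3), and a preliminary elimination that removes the need for controlled calls at a constant-factor cost.

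The paper is arranged as follows. Section 2 describes the procedure and Section 3 states the main results. Section 4 discusses Hamiltonians, two other kinds of oracle, and the effect of noise. All proofs are in Section 5.

## 2. Identification scheme

Inner products are linear in the second argument. We write $I$ for the identity matrix, $J$ for the all-ones matrix, $\circ$ for the entrywise product, and $\preceq$ for the positive semidefinite order. The Gram matrix of vectors $u_j$ has entries $\langle u_j,u_l\rangle$.

### 2.1. The set of probes

By postponing measurements and adding unused calls, any procedure with at most $m$ calls can be put in *pure form*. This consists of a fixed initial vector, exactly $m$ calls separated by fixed isometries, and a final measurement. We call the part preceding the measurement a *probe of length $m$*.

When the box is $V_j$, a probe $a$ produces a unit vector $\varphi_j^a$ in a space $\mathcal H$. Let $K_a$ be the Gram matrix of these vectors:

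$$K_a(j,l):=\langle\varphi^a_j,\varphi^a_l\rangle .$$

**DEFINITION 1.** A finite set $\mathcal A$ of probes of common length is *separating* if for all $j\neq l$ there is $a\in\mathcal A$ with $|K_a(j,l)|\le1/2$.

Nothing is assumed about how a probe acts on candidates outside the pair it separates.

Probes of common length $m$ can be run in superposition. After padding their registers to equal sizes, we apply the fixed isometries of probe $a$ conditionally on a register holding $a$. The calls themselves are made unconditionally. Thus $m$ calls implement $|a\rangle\mapsto|a\rangle\otimes\varphi_j^a$ for all $a$ at once.

**EXAMPLE 1.** Put a procedure that distinguishes $V_j$ from $V_l$ with $q(\mathcal F)$ calls in pure form. Its two output states are at trace distance at least $1/3$, so their overlap has modulus at most $\sqrt{8/9}$. Twelve independent runs reduce the overlap to at most $(8/9)^6<1/2$. Taking one such probe for each pair gives a separating set of length $12q(\mathcal F)$.

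The weights of the probes are supplied by the next statement. Throughout, $C_0:=2\cdot10^4$.

**PROPOSITION 1.** *Let $S$ be a finite set. Let $K_a$, $a\in\mathcal A$, be finitely many Gram matrices of unit vectors indexed by $S$, such that $\min_a|K_a(j,l)|\le1/2$ whenever $j\ne l$. Then there are matrices $X_a\succeq0$ satisfying*

$$\sum_a X_a\circ(J-K_a)=J-I,\qquad \max_{j\in S}\sum_aX_a(j,j)\le C_0\sqrt{|S|}. \tag{3}$$

### 2.2. Construction

Fix a separating set $\mathcal A$ of length $m$, and give one of its probes the label $0$. Put $T(n):=\lceil400C_0\sqrt n\rceil$. The procedure has two parts.

*The coherent step.* Its input is a set $S\subseteq[N]$, an integer $n\ge|S|$ and a unit vector $\sigma\in\mathcal H$. Let $T=T(n)$.

Multiplying $V_j$ by a phase does not change the box (1), and it multiplies all the $\varphi_j^a$, $a\in\mathcal A$, by one common phase. We choose the phases so that

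$$c_j:=\langle\sigma,\varphi_j^0\rangle\ge0,\qquad j\in S,$$

and take $X_a$ from Proposition 1 for the resulting matrices $K_a$, restricted to $S$.

In $\mathbb C^S$ choose vectors $v_j^a$ with Gram matrix $X_a$. For $t=0,\dots,T$ choose vectors $r_j^t$ with Gram matrix

$$R_t:=(1-t/T)J+(t/T)I .$$

Then $r_j^0=r^0$ does not depend on $j$, and we can take $r_j^T=e_j$. With an additional label $\bot$, define

$$\xi_j^t:=|\bot\rangle\otimes r_j^t+T^{-1/2}\sum_a|a\rangle\otimes v_j^a .$$

Let $O_j$ be the isometry that appends $\varphi_j^a$ on the branch $|a\rangle$ and appends $\sigma$ on the branch $|\bot\rangle$. By (3), the vectors $O_j\xi_j^t$ have Gram matrix

$$R_t+T^{-1}\sum_aX_a\circ K_a=R_{t+1}+T^{-1}\sum_aX_a,$$

which is also the Gram matrix of the $\xi_j^{t+1}$. Hence there is a partial isometry $W_t$, independent of $j$, with initial space $\operatorname{span}\{O_j\xi_j^t:j\in S\}$ and

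$$W_tO_j\xi_j^t=\xi_j^{t+1},\qquad j\in S. \tag{4}$$

Up to this point the construction is that of Belovs and Yolcu (2023). We cannot apply $O_j$, because it skips the calls on the branch $|\bot\rangle$. We use instead the isometry $O_j'$ that runs probe $0$ on that branch, and so appends $\varphi_j^0$ in place of $\sigma$. It costs $m$ calls.

The coherent step starts from $|\bot\rangle\otimes r^0$. For $t=0,\dots,T-1$ it applies $O'_j$ and then the measurement with Kraus operators $W_t$ and $I-W_t^*W_t$, giving up if the second outcome occurs. Finally it measures in a basis containing the vectors $|\bot\rangle\otimes e_l$ and reports $l$.

*The elimination stages.* These either find a vector $\sigma$ very close to $\varphi_j^0$ or shorten the list of candidates.

They use the *Gaussian measurement* on a finite-dimensional space. Its outcome $g$ has density $p_\rho(g):=\langle g,\rho g\rangle$ with respect to the standard complex Gaussian law, where $\rho$ is the measured state.

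Start with $S=[N]$. At stage $k=0,1,\dots$ let $n=|S|$. If $n=1$, output the remaining index. Otherwise put

$$\Phi_l:=(\varphi_l^0)^{\otimes T(n)},\qquad \theta(l,l'):=\arccos|\langle\Phi_l,\Phi_{l'}\rangle|,\qquad \nu_k:=20000\,(k+1).$$

The angle $\theta$ satisfies the triangle inequality. Call $l\in S$ *central* if $\theta(l,l')\le0.1$ for more than $n/2$ indices $l'\in S$.

(i) If there is a central index, fix one, say $h$. Prepare $\nu_k$ copies of $\Phi_j$ and test each with the projection onto $\Phi_h$. If the fraction of failed tests is at most $(\sin^20.2+\sin^20.3)/2$, run the coherent step with the set $\{l\in S:\theta(h,l)\le0.3\}$, the integer $n$ and $\sigma=\varphi_h^0$, and stop.

(ii) If the procedure has not stopped, apply the Gaussian measurement on $\operatorname{span}\{\Phi_l:l\in S\}$ to $\nu_k$ new copies of $\Phi_j$. Remove from $S$ the $\lceil n/4\rceil$ indices of smallest likelihood, breaking ties arbitrarily, and go to the next stage.

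## 3. Main results

### 3.1. Upper bounds

The first theorem gives the performance of the scheme.

**THEOREM 1.** *Suppose that $\mathcal F$ has a separating set of probes of length $m$. Then the procedure of Section 2.2 makes at most $C_1m\sqrt N$ calls, where $C_1$ is an absolute constant. For every $j$ it outputs $j$ with probability at least $0.77$.*

Together with Example 1 this gives (2).

**COROLLARY 1.** *For every family of $N$ isometries with $q(\mathcal F)<\infty$,*

$$q(\mathcal F)\le Q(\mathcal F)\le12C_1\,q(\mathcal F)\sqrt N .$$

We now specialize to families separated in the diamond norm. For isometries, half the diamond distance between the channels is

$$D(V,V')=\Big(1-\min_\rho|\operatorname{tr}\rho V^*V'|^2\Big)^{1/2},$$

where the minimum is over density matrices. Say that $\mathcal F$ is *$\varepsilon$-separated* if $D(V_j,V_l)\ge\varepsilon$ for all $j\ne l$.

**COROLLARY 2.** *Let $\mathcal F$ be $\varepsilon$-separated, $\varepsilon\in(0,1]$. Then $Q(\mathcal F)=O(\sqrt N/\varepsilon^2)$. If the members of $\mathcal F$ are unitary, then $Q(\mathcal F)=O(\sqrt N/\varepsilon)$. The implied constants are absolute.*

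**REMARK 1.** Taking the most frequent answer among $O(\log(1/\eta))$ runs reduces the error probability to $\eta$. Our results concern bounded error and count only calls. We make no claim about error-free identification or about the cost of the other operations, and we have not tried to optimize constants.

### 3.2. Lower bound

Neither corollary can be improved. The examples are variants of the search problem, and the proof is the standard adversary argument of Ambainis (2002).

**THEOREM 2.** *Let $N\ge2$, $\varepsilon\in(0,1]$, and let $q\ge1$ be an integer.*

(a) *There is a family of $N$ unitaries with $q(\mathcal F)\le q$ and $Q(\mathcal F)\ge q\sqrt N/110$.*

(b) *There is an $\varepsilon$-separated family of $N$ unitaries with $Q(\mathcal F)\ge\sqrt N/(100\varepsilon)$.*

(c) *There is an $\varepsilon$-separated family of $N$ isometries with $Q(\mathcal F)\ge\sqrt N/(70\varepsilon^2)$.*

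*These bounds remain valid with controlled calls, and* (a) *and* (b) *remain valid with inverse calls as well.*

Thus the worst-case complexities in the three settings are $\Theta(q\sqrt N)$, $\Theta(\sqrt N/\varepsilon)$ and $\Theta(\sqrt N/\varepsilon^2)$. For unitaries, inverse and controlled calls change the worst case by at most a constant factor.

**REMARK 2.** There is no conflict with Tang and Wright (2025a). Their hard instances are random diagonal unitaries drawn from exponentially large ensembles, and for such $N$ the bound (2) says nothing useful.

### 3.3. A matrix inequality

Proposition 1 is the dual form of the following statement, which is the core of the paper.

**THEOREM 3.** *Let $K_a$, $a\in\mathcal A$, be finitely many $N\times N$ Gram matrices of unit vectors, such that $\min_a|K_a(j,l)|\le1/2$ whenever $j\neq l$. Let $\Gamma$ be a Hermitian matrix with zero diagonal, and suppose that*

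$$\Gamma\circ(J-K_a)\preceq I\qquad\text{for all }a\in\mathcal A. \tag{5}$$

*Then $\lambda_{\max}(\Gamma)\le C_0\sqrt N$.*

**REMARK 3.** Condition (5) is one-sided because only forward calls are allowed. It bounds each entry of $\Gamma$ by $2$, which by itself gives $\lambda_{\max}(\Gamma)\le2N$, the order of pairwise elimination.

To gain a factor $\sqrt N$ we minimize the quadratic form of $\lambda_{\max}(\Gamma)I-\Gamma$ plus an $\ell_1$ penalty. Measuring the output of a probe reduces the penalty unless the outputs are concentrated around one vector, so at the minimizer they are concentrated for every probe. Of two candidates with large weights, one must then lie far from this vector on the probe that separates them. The corresponding row of (5) gives the bound.

## 4. Other models

### 4.1. Identification of a Hamiltonian

Let $H_1,\dots,H_N$ be known Hermitian matrices, one of which governs a system. We may let the system evolve forward for periods of our choice and apply arbitrary operations in between. The cost is the total evolution time. This is the setting of Childs, Preskill and Renes (2000), whose general strategy is pairwise elimination.

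**COROLLARY 3.** *Suppose that $\|H_j-H_l-cI\|\ge\varepsilon$ in operator norm, for all $j\ne l$ and all real $c$. Then the Hamiltonian can be identified with probability at least $2/3$ in total evolution time $O(\sqrt N/\varepsilon)$. The implied constant is absolute.*

The order is optimal, by the lower bound of Farhi and Gutmann (1998) for the family $H_j=\varepsilon|j\rangle\langle j|$.

### 4.2. Permutation and sampling oracles

An in-place oracle for a permutation $\pi$ acts as $|z\rangle\mapsto|\pi(z)\rangle$. Two distinct permutations are distinguished with one call. By Corollary 1, any $N$ permutations of a finite set can be identified with $O(\sqrt N)$ in-place calls.

Next, let $p_j(\cdot\mid z)$, $j\in[N]$, be probability distributions on a finite set, depending on an input $z$ from another finite set. Consider the isometries

$$|z\rangle\mapsto|z\rangle\otimes\sum_y\sqrt{p_j(y\mid z)}\,|y\rangle .$$

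Suppose that each pair $j\ne l$ has an input $z$ with $\sum_y\sqrt{p_j(y\mid z)p_l(y\mid z)}\le1-\beta$. Repeating that input $\lceil1/\beta\rceil$ times gives a probe with overlap at most $e^{-1}$. By Theorem 1, $O(\sqrt N/\beta)$ calls suffice.

### 4.3. Noise

Our procedure tolerates a small misspecification. If it makes $M$ calls and the box is a channel within half diamond distance $1/(10M)$ of $V_j$, then the output law changes by at most $0.1$ in total variation. The answer is therefore still $j$ with probability at least $2/3$.

However, (2) does not extend to general channels. Regev and Schiff (2008) consider search oracles that act as the identity with a fixed probability $p\in(0,1)$, independently at each call. They show that $\Omega(N)$ calls are needed to tell the identity from $N$ such oracles. These channels have Kraus rank at most two, and any two of them can be distinguished with $O(1)$ calls. So the square-root law holds for Kraus rank one and fails for Kraus rank two.

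## 5. Proofs

### 5.1. The Gaussian measurement

We need one property of the measurement of Section 2.2. Estimates of this kind are due to Sen (2006) and Ambainis and Emerson (2007); we include the short proof. Here $\mathbb E$ refers to the standard complex Gaussian law, and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

**LEMMA 1.** *For density matrices $\rho$ and $\rho'$,*

$$\mathbb E\sqrt{p_\rho(g)p_{\rho'}(g)}\le1-\tfrac1{72}\|\rho-\rho'\|_{\rm HS}^2 .$$

PROOF. Let $\mu_k$ be the eigenvalues of $\rho-\rho'$, and put $v=\sum_k\mu_k^2$. Since $\sum_k\mu_k=0$, the variable $Z=p_\rho(g)-p_{\rho'}(g)$ has the law of $\sum_k\mu_k(\zeta_k-1)$, with independent standard exponential $\zeta_k$. Hence

$$\mathbb EZ^2=v,\qquad \mathbb EZ^4=3v^2+6\sum_k\mu_k^4\le9v^2 .$$

Hölder's inequality gives $\mathbb E|Z|\ge\sqrt v/3$. If $A$ denotes the expectation in the lemma, the Cauchy–Schwarz inequality gives

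$$(\mathbb E|Z|)^2\le(2-2A)(2+2A)\le8(1-A).$$

Combining the two bounds proves the lemma. $\square$

### 5.2. Proof of Theorem 3

(1) *Consequences of* (5). Put $\lambda=\lambda_{\max}(\Gamma)\ge0$ and $H=\lambda I-\Gamma$. The matrix $H$ is positive semidefinite and singular, and its diagonal entries equal $\lambda$.

For $K=K_a$ we have $H\circ K-H=\Gamma\circ(J-K)$. By (5) and the Schur product theorem,

$$
\begin{aligned}
M_1&:=I+H-H\circ K\succeq0,\\
M_2&:=M_1+M_1\circ K=2I+H-H\circ K\circ K\succeq0 .
\end{aligned}\tag{6}
$$

The diagonal entries of $M_1$ and $M_2$ are $1$ and $2$, respectively. The off-diagonal entries of $M_1$ are $H_{jl}(1-K(j,l))$, and they have modulus at most $1$. Choosing $a$ with $|K_a(j,l)|\le1/2$, we get

$$|H_{jl}|\le2,\qquad j\ne l. \tag{7}$$

(2) *The penalized problem.* Let $x$ minimize $x^*Hx+|x|_1$ over unit vectors of $\mathbb C^N$. Write

$$E=x^*Hx,\qquad s=|x|_1,\qquad F=E+s .$$

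Comparison with a unit vector in the kernel of $H$ shows that

$$1\le s\le F\le\sqrt N. \tag{8}$$

By homogeneity,

$$w^*Hw+|w|_1|w|_2-F|w|_2^2\ge0\qquad\text{for all }w\in\mathbb C^N, \tag{9}$$

with equality at $w=x$. If $x_j\ne0$, differentiating (9) with respect to $\bar w_j$ at $w=x$ gives

$$(Hx)_j=\Big(F-\frac s2\Big)x_j-\frac{x_j}{2|x_j|}.$$

Therefore

$$|(Hx)_j|\le F|x_j|+\tfrac12\qquad\text{if }x_j\neq0. \tag{10}$$

(3) *Concentration of the probe outputs.* Let $u_1,\dots,u_N$ be any unit vectors in a finite-dimensional space, with Gram matrix $L$. Put $\rho_l=u_lu_l^*$ and $\bar\rho=\sum_l|x_l|^2\rho_l$. For a standard complex Gaussian vector $g$, set $w_l=x_l\langle g,u_l\rangle$. Then

$$\mathbb E\,w^*Hw=x^*(H\circ L)x,\qquad |w_l|=|x_l|\sqrt{p_{\rho_l}(g)},\qquad |w|_2^2=p_{\bar\rho}(g).$$

Take expectations in (9) and apply Lemma 1 to each term $\mathbb E|w_l||w|_2$. Since $\mathbb E|w|_2^2=1$ and $F=E+s$, we obtain

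$$x^*(H\circ L)x\ge E+\frac1{72}\sum_l|x_l|\,\|\rho_l-\bar\rho\|_{\rm HS}^2 . \tag{11}$$

Now fix $a$. Let $\varphi_l$ be unit vectors with Gram matrix $K=K_a$, and put $\bar\varphi=\sum_l|x_l|^2\varphi_l$. Apply (11) to $u_l=(1\oplus\varphi_l)/\sqrt2$, for which $L=(J+K)/2$.

By (6), the left-hand side of (11) is at most $E+1/2$. The off-diagonal blocks of $\rho_l-\bar\rho$ are $(\varphi_l-\bar\varphi)/2$ and its adjoint, so $\|\rho_l-\bar\rho\|_{\rm HS}^2\ge\|\varphi_l-\bar\varphi\|^2/2$. It follows that

$$\sum_l|x_l|\,\|\varphi_l-\bar\varphi\|^2\le72. \tag{12}$$

(4) *A bound from one row.* Inequality (11) with $L=K$ and with $L=K\circ K$ shows that $x^*M_1x\le1$ and $x^*M_2x\le2$. The Cauchy–Schwarz inequality for these positive semidefinite forms gives $|(M_1x)_j|\le1$ and $|(M_2x)_j|\le2$. Since $|x_j|\le1$, we conclude that

$$
\begin{aligned}
|((H\circ K)x)_j-(Hx)_j|&\le2,\\
|((H\circ K\circ K)x)_j-(Hx)_j|&\le4 .
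\end{aligned}\tag{13}
$$

Let $\kappa_j=\langle\varphi_j,\bar\varphi\rangle$, so that $|\kappa_j|\le1$. Expanding the square and using (13),

$$\Big|\sum_lH_{jl}\,(K(j,l)-\kappa_j)^2x_l-(1-\kappa_j)^2(Hx)_j\Big|\le8 .$$

The term with $l=j$ in this sum is $\lambda(1-\kappa_j)^2x_j$. For the other terms we have

$$|K(j,l)-\kappa_j|=|\langle\varphi_j,\varphi_l-\bar\varphi\rangle|\le\|\varphi_l-\bar\varphi\| .$$

By (7) and (12), these terms contribute at most $144$ in total. Together with (10) this gives, whenever $x_j\ne0$ and $\kappa_j\ne1$,

$$\lambda|x_j|\le F|x_j|+\frac12+\frac{152}{|1-\kappa_j|^2}. \tag{14}$$

The vector $x$ does not depend on $a$, so (14) holds for every probe.

(5) *Choice of the row.* Call $j$ *heavy* if $|x_j|\ge1/(2s)$. The sum of $|x_j|^2$ over the other indices is at most $|x|_1/(2s)=1/2$. Hence the heavy indices carry at least half of $|x|_2^2$.

Suppose that there is exactly one heavy index $j$. Then $|x_j|\ge1/\sqrt2$. By (7) and (10),

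$$\lambda|x_j|\le|(Hx)_j|+2s\le F|x_j|+\tfrac12+2s,$$

and (8) gives $\lambda\le5\sqrt N$.

Suppose that there are two heavy indices $j\ne l$. Choose $a$ with $|K_a(j,l)|\le1/2$. Then

$$\operatorname{Re}(\kappa_j+\kappa_l)\le\|\varphi_j+\varphi_l\|\le\sqrt3 .$$

Thus one of the two indices, say $j$, satisfies $|1-\kappa_j|^2\ge(1-\sqrt3/2)^2>1/56$. By (14) and (8),

$$\lambda\le F+2s\big(\tfrac12+152\cdot56\big)\le17026\sqrt N\le C_0\sqrt N .$$

This proves the theorem. $\square$

### 5.3. Proof of Proposition 1

Put $\Lambda=C_0\sqrt{|S|}$. Consider the pairs

$$(Y,z),\qquad Y=\sum_aX_a\circ(J-K_a),$$

where $X_a\succeq0$ and $z\in\mathbb R^S$ satisfies $z_j\ge\sum_aX_a(j,j)$ for all $j$. These pairs form a convex cone. The cone is closed, because a bound on $z$ confines all the $X_a$ to a compact set. We must show that it contains $(J-I,\Lambda\mathbf 1)$.

If it does not, there are a Hermitian matrix $B$ and a vector $y\in\mathbb R^S$ such that

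$$\sum_{j,l}B_{jl}Y_{jl}\le\sum_jy_jz_j\ \text{ on the cone},\qquad \sum_{j\ne l}B_{jl}>\Lambda\sum_jy_j .$$

Every $Y$ has zero diagonal, so we may take $B$ with zero diagonal. Letting $z_j\to\infty$ shows that $y_j\ge0$. Taking a single nonzero $X_a$, with entries $\bar v_jv_l$, and $z_j=|v_j|^2$, we find

$$B\circ(J-K_a)\preceq\operatorname{diag}(y)\qquad\text{for all }a .$$

Increase $y$ slightly so that all $y_j>0$, keeping the strict inequality above. Then the matrix $\Gamma_{jl}=B_{jl}/\sqrt{y_jy_l}$ satisfies (5). Its Rayleigh quotient at the vector $(\sqrt{y_j})_j$ exceeds $\Lambda$, contradicting Theorem 3. $\square$

### 5.4. Proof of Theorem 1

We first analyze the coherent step.

**LEMMA 2.** *Suppose that the true index $j$ belongs to the input set $S$ of the coherent step, and that $c_j^{T}\ge\cos0.3$. Then the step outputs $j$ with probability at least $0.81$.*

PROOF. Define the contractions

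$$A=W_{T-1}O_j\cdots W_0O_j,\qquad A'=W_{T-1}O'_j\cdots W_0O'_j .$$

By (4), $A\xi_j^0=\xi_j^T$. By (3),

$$\|\xi_j^0-|\bot\rangle\otimes r^0\|^2\le C_0\sqrt n/T\le1/400 .$$

The inner product of $\xi_j^T$ with $|\bot\rangle\otimes e_j$ equals $1$. Therefore

$$|\langle\bot\otimes e_j,\,A(\bot\otimes r^0)\rangle|\ge0.95 .$$

The operator $W_t$ annihilates every vector on the branch $|\bot\rangle$ whose appended factor is orthogonal to $\sigma$. Hence $W_tO_j'=c_jW_tO_j$ on that branch, while $O_j'=O_j$ on the other branches. So $\|W_tO_j'-W_tO_j\|\le1-c_j$, and

$$\|A'-A\|\le T(1-c_j)\le-T\log c_j\le-\log\cos0.3<0.05 .$$

The probability that the step does not give up and outputs $j$ is

$$|\langle\bot\otimes e_j,\,A'(\bot\otimes r^0)\rangle|^2\ge0.9^2. \qquad\square$$

PROOF OF THEOREM 1. (1) Consider stage $k$, conditionally on a history for which $j\in S$ and $n\ge2$. Each test in (i) fails with probability $\sin^2\theta(h,j)$. Say that (i) *errs* if it starts the coherent step although $\theta(h,j)>0.3$, or does not start it although $\theta(h,j)\le0.2$.

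Since $(\sin^20.3-\sin^20.2)/2>0.02$, Hoeffding's inequality bounds the probability of an error by $e^{-\nu_k/4000}$.

Suppose that (i) does not err. If the coherent step is started, then $j$ belongs to its input set and

$$c_j^{T(n)}=\cos\theta(h,j)\ge\cos0.3,$$

so Lemma 2 applies. If it is not started, then $j$ is not central. Indeed, two central indices are both within angle $0.1$ of some common index, and so within angle $0.2$ of each other.

(2) Suppose that (ii) is carried out and $j$ is not central. Then at least $n/2$ indices $l\in S$ are *far*, meaning that $\theta(j,l)>0.1$. For a far index,

$$\|\Phi_j\Phi_j^*-\Phi_l\Phi_l^*\|_{\rm HS}^2\ge2\sin^20.1 .$$

Apply Markov's inequality to the square root of the likelihood ratio, and use Lemma 1. The probability that the likelihood of $l$ is at least that of $j$ is then at most

$$\Big(1-\frac{\sin^20.1}{36}\Big)^{\nu_k}\le e^{-\nu_k/4000}.$$

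If $j$ is removed, fewer than $n/4$ indices have strictly smaller likelihood than $j$. Hence more than $n/4$ far indices have likelihood at least that of $j$. By Markov's inequality this has probability at most $4e^{-\nu_k/4000}$.

(3) Summing over stages, the probability that (i) errs or $j$ is removed at some stage is at most

$$5\sum_{k\ge0}e^{-5(k+1)}<0.04 .$$

Otherwise the procedure either ends with $S=\{j\}$ or runs the coherent step under the conditions of Lemma 2. The success probability is therefore at least $0.96\cdot0.81>0.77$.

(4) On every run, the set at stage $k$ has size $n\le(3/4)^kN$. The stage makes at most $(2\nu_k+1)\,mT(n)$ calls, including a possible coherent step. The total number of calls is at most

$$401C_0\,m\sqrt N\sum_{k\ge0}(2\nu_k+1)(3/4)^{k/2}=:C_1m\sqrt N. \qquad\square$$

### 5.5. Proof of Theorem 2

Let $\omega\in(0,\pi/2]$. On $\mathbb C^{N+1}$ consider the unitaries

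$$V_j=I+(e^{\mathrm i\omega}-1)|j\rangle\langle j|,\qquad j\in[N], \tag{15}$$

and the isometries

$$V_j|z\rangle=\begin{cases}|z\rangle\otimes|0\rangle,&z\ne j,\\ |z\rangle\otimes(\cos\omega\,|0\rangle+\sin\omega\,|1\rangle),&z=j.\end{cases} \tag{16}$$

In both cases $D(V_j,V_l)=\sin\omega$ for $j\ne l$. Moreover, $I-V_j^*V_l$ is diagonal, with nonzero entries only in positions $j$ and $l$. These entries have modulus $\gamma$, where $\gamma=2\sin(\omega/2)$ for (15) and $\gamma=1-\cos\omega$ for (16).

Take a successful procedure in pure form. Let $\psi_j$ be its current state when the box is $V_j$, and put $\Sigma=\sum_{j\ne l}\langle\psi_j,\psi_l\rangle$. Initially $\Sigma=N(N-1)$. At the end any two states are at trace distance at least $1/3$, so $|\Sigma|\le\sqrt{8/9}\,N(N-1)$.

Fixed isometries do not change $\Sigma$. Let $P_z$ project the input register of the box onto $|z\rangle$. One call changes $\Sigma$ by at most

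$$2\gamma\sum_l\sum_j\|P_j\psi_j\|\,\|P_j\psi_l\|\le2\gamma\sum_l\sqrt N=2\gamma N^{3/2},$$

by the Cauchy–Schwarz inequality and $\sum_j\|P_j\psi_l\|^2\le1$. The same estimate holds for a controlled call, and for an inverse call in the case (15). Consequently,

$$Q(\mathcal F)\ge\frac{(1-\sqrt{8/9})(N-1)}{2\gamma\sqrt N}\ge\frac{\sqrt N}{70\gamma}.$$

For (a), use (15) with $\omega=\pi/(2q)$, so that $\gamma\le\pi/(2q)$. Applying the box $q$ times to $(|j\rangle+|l\rangle)/\sqrt2$ gives orthogonal states under $V_j$ and $V_l$, so $q(\mathcal F)\le q$.

For (b) and (c), take $\sin\omega=\varepsilon$. Then $\gamma\le\sqrt2\,\varepsilon$ for (15), and $\gamma\le\varepsilon^2$ for (16). $\square$

### 5.6. Proofs of Corollaries 2 and 3

PROOF OF COROLLARY 2. By Corollary 1 it suffices to bound $q(\mathcal F)$. The two-point arguments are standard. We use the fact that two pure states with overlap at most $1/\sqrt2$ in modulus can be distinguished with both error probabilities below $1/3$.

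For isometries, some input, possibly entangled with an ancilla, gives outputs with overlap at most $\sqrt{1-\varepsilon^2}$. Repeating it $\lceil\varepsilon^{-2}\rceil$ times gives overlap at most $e^{-1/2}$. Hence $q(\mathcal F)\le\lceil\varepsilon^{-2}\rceil$.

For unitaries, $V_j^*V_l$ has two eigenvalues at angular distance $\alpha\in[2\varepsilon,\pi]$. Otherwise, since $2\varepsilon<2\pi/3$, its spectrum would lie in an arc of length less than $2\varepsilon$, giving $D(V_j,V_l)<\sin\varepsilon$.

Start from the equal superposition of two corresponding orthonormal eigenvectors. Apply the box followed by the known gate $V_j^*$, and repeat this $k=\lceil\pi/(2\alpha)\rceil$ times. Since $k\alpha\in[\pi/2,\pi]$, the outputs under $V_j$ and $V_l$ have overlap of modulus $\cos(k\alpha/2)\le1/\sqrt2$. Hence $q(\mathcal F)\le\lceil\pi/(4\varepsilon)\rceil$. $\square$

PROOF OF COROLLARY 3. Put $V_j=e^{-\mathrm i\tau H_j}$. As $\tau\to0$, the eigenvalue arguments of $V_j^*V_l$ are $\tau$ times the eigenvalues of $H_j-H_l$, up to $O(\tau^2)$. By assumption, the extreme eigenvalues of $H_j-H_l$ differ by at least $2\varepsilon$. So for small enough $\tau$ the family $\{V_j\}$ is $(\tau\varepsilon/2)$-separated. Corollary 2 identifies $j$ with $O(\sqrt N/(\tau\varepsilon))$ evolutions, each of duration $\tau$. $\square$
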